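\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oreg}{\mathcal{O}_{\mathrm{reg}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PR}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cork}{\operatorname{cork}}

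\title{Geometry of K\"ahler coadjoint orbits and\\
a multiplicity-one criterion for arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a subgroup of a Lie group $G$, and let $\PR\colon\g^*\to\h^*$ be the restriction map. In the orbit method, branching multiplicities are modelled by the Corwin--Greenleaf number $\sharp(\OO^G\cap\PR^{-1}(\OO^H))/H$. Kobayashi and Nasrin proved that it is at most one when $G$ is Hermitian, $\OO^G$ is of scalar type, and $(G,H)$ is a symmetric pair of holomorphic type.

We determine exactly when this bound holds, for every coadjoint orbit with an invariant K\"ahler structure, of any connected Lie group $G$, and for every Lie subgroup $H$. It holds for all $\OO^H$ if and only if $H$ acts coisotropically on $\OO^G$. Otherwise the number is infinite on the image of an open dense subset of $\OO^G$. The subgroup need not be reductive or closed, and the momentum map need not be proper. The criterion fails for elliptic orbits in general.
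\end{abstract}

\section{Introduction}

The orbit method proposes that restricting a unitary representation from $G$ to a subgroup $H$ corresponds to projecting a coadjoint orbit along $\PR\colon\g^*\to\h^*$. Multiplicities are then represented by the \emph{Corwin--Greenleaf function}
\begin{equation}
n(\OO^G,\OO^H):=\sharp\bigl((\OO^G\cap\PR^{-1}(\OO^H))/H\bigr).
\end{equation}
For simply connected nilpotent groups, this is a theorem of Corwin and Greenleaf \cite{CG}. For semisimple groups it is a source of predictions. Kobayashi's multiplicity-free theorem for scalar lowest weight modules \cite{K07} predicts the following result.

\begin{fact}[Kobayashi--Nasrin {\cite[Thm.~A]{KN18}}]\label{F:KN}
Let $G$ be a simple Hermitian Lie group, $\OO^G$ a coadjoint orbit of scalar type, and $(G,H)$ a symmetric pair of holomorphic type. Then $n(\OO^G,\OO^H)\le1$ for all $\OO^H$.
\end{fact}

The bound for symmetric pairs was announced in \cite{KN03}, and the case of a maximal compact subgroup is due to Nasrin \cite{Na}. The proof in \cite{KN18} computes $\PR$ on a slice given by the decomposition $G=HAK$.

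A dimension count shows that the bound forces generic $H$-orbits in $\OO^G$ to be coisotropic. The converse is a global question, since a zero-dimensional reduced space may have several points. For compact groups it follows from the connectedness of the fibres of the momentum map; see \cite{GS,Kir}. Weinstein \cite{We} and Paradan \cite[\S2]{Pa} extended this connectedness to reductive groups acting properly with a \emph{proper} momentum map. Such a momentum map takes only elliptic values, so these results do not reach, for instance, symmetric pairs of anti-holomorphic type. An orbit criterion for Gelfand pairs attached to Heisenberg groups is given in \cite{BJLR}. On the side of representations, coisotropic actions are related to bounded multiplicities by Kitagawa \cite{Kit}, and to multiplicity-freeness for some nilpotent groups by Arashi \cite{Ar}.

Our main result, Theorem~\ref{T:A}, proves the converse for all K\"ahler coadjoint orbits, with no condition on the subgroup. It compares with Fact~\ref{F:KN} as follows.
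\[
\begin{array}{l|l|l}
&\text{Fact \ref{F:KN}}&\text{Theorem \ref{T:A}}\\ \hline
G&\text{simple Hermitian}&\text{any connected Lie group}\\
\OO^G&\text{scalar type}&\text{any K\"ahler orbit}\\
H&\text{symmetric, holomorphic type}&\text{any Lie subgroup}\\
\text{conclusion}&n\le1&n\le 1\iff\text{coisotropic}
\end{array}
\]

The proof studies the chords of $\OO^G$. Two points $x,y$ have the same projection exactly when $x-y$ annihilates $\h$. We show that almost every chord can be shrunk to a point through parallel chords, along a real-analytic path. For short generic chords the theorem is a local statement, and analytic continuation gives the rest.

Several ingredients come from earlier work. The function that drives the shrinking is Calabi's diastasis \cite{Ca}, which we construct from Bergman kernels in the manner of Loi--Mossa \cite{LM}. Contracting the complement of a divisor by the gradient flow of a K\"ahler potential is the idea behind Biran's decomposition \cite{Bir}. For compact Hermitian symmetric spaces, Bimmermann \cite{Bim} gives explicit identifications of the kind in Proposition~\ref{P:chord}. We also use Kurdyka's notion of arc-symmetry \cite{Ku}, and the induction in Lemma~\ref{L:arc} is modelled on the lifting of curves in \cite{AKLM}.

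\section{Statement of main results}

Throughout, $G$ is a connected Lie group. A Lie subgroup $H$ has countably many components and need not be closed; $H_0$ is its identity component. We work with $\g^*$ rather than $\sqrt{-1}\g^*$.

\subsection{The multiplicity-one criterion}

\begin{definition}
A coadjoint orbit $\OO^G$ is a \emph{K\"ahler orbit} if it has a $G$-invariant complex structure for which the Kirillov--Kostant--Souriau form $\omega$ is a K\"ahler form.
\end{definition}

\begin{exm}
Let $G$ be a Hermitian Lie group, with $\g=\kk+\p$ and $\p_\C=\p_++\p_-$. Let $\lambda$ lie in the dual of a compact Cartan subalgebra, and pair positively with all roots of $\p_+$ or with all roots of $\p_-$. Then $G\cdot\lambda$ is a K\"ahler orbit, called a \emph{holomorphic orbit}. Such orbits parametrize the holomorphic discrete series, vector-valued ones included. The orbit is of \emph{scalar type} if $\lambda$ is fixed by $K$.

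All coadjoint orbits of compact groups and of Heisenberg groups are K\"ahler orbits, and so are products of K\"ahler orbits.
\end{exm}

For a Lie subgroup $H$ we put
\[
d_1:=\max_{x\in\OO^G}\dim H\cdot x,\qquad d_2:=\max_{x\in\OO^G}\dim H\cdot\PR(x).
\]
Let $\Oreg\subset\OO^G$ be the open dense subset on which both maxima are attained. The \emph{corank} of the action is
\begin{equation}\label{E:cork}
\cork:=\dim\OO^G-2d_1+d_2 .
\end{equation}
The action is called \emph{coisotropic} if its generic orbits are coisotropic for $\omega$. By Lemma~\ref{L:reg}, this is equivalent to $\cork=0$.

\begin{thmalph}\label{T:A}
Let $\OO^G$ be a K\"ahler orbit of a connected Lie group $G$, and let $H$ be any Lie subgroup. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $n(\OO^G,\OO^H)\le1$ for every coadjoint orbit $\OO^H$;
\item[\rm(ii)] $n(\OO^G,H\cdot\PR(x))<\infty$ for at least one $x\in\Oreg$;
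\item[\rm(iii)] $H$ acts coisotropically on $\OO^G$, that is, $\dim\OO^G=2d_1-d_2$.
\end{enumerate}
\end{thmalph}

Condition (i) includes singular and non-closed orbits $\OO^H$. If $H$ is connected and (iii) holds, then every intersection $\OO^G\cap\PR^{-1}(\OO^H)$ is connected. This extends \cite[Cor.~B]{KN18}.

\subsection{Hermitian Lie groups}

Let $G$ be a real form of a connected complex semisimple group $G_\C$, and let $G_u$ be the compact form with Lie algebra $\kk+\sqrt{-1}\p$. For $\lambda\in\kk^*$, the compact orbit $G_u\cdot\lambda$ is a flag variety $G_\C/Q_\lambda$. Recall that a variety is \emph{spherical} for a reductive group if a Borel subgroup has an open orbit on it.

\begin{coralph}\label{C:B}
\begin{enumerate}
\item[\rm(1)] Suppose that $\OO^G=G\cdot\lambda$, $\lambda\in\kk^*$, is a K\"ahler orbit, and that $\h_\C$ is the Lie algebra of a connected reductive algebraic subgroup $H_\C\subset G_\C$. Then $n(\OO^G,\OO^H)\le1$ for all $\OO^H$ if and only if $G_\C/Q_\lambda$ is $H_\C$-spherical.
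\item[\rm(2)] Suppose that $G$ is simple Hermitian and $\OO^G$ is of scalar type. Then $n(\OO^G,\OO^H)\le1$ for all $\OO^H$ if $(G,H)$ is any symmetric pair, or if $H$ is a maximal unipotent subgroup.
\end{enumerate}
\end{coralph}

For example, (1) gives $n\le1$ for the pair $(SO_0(m,2),SO_0(m,1))$ and \emph{every} holomorphic orbit, since the full flag variety of $SO(m+2,\C)$ is $SO(m+1,\C)$-spherical. Part (2) contains Fact~\ref{F:KN}. Its statement for symmetric pairs goes back to the announcement \cite{KN03}.

For holomorphic type, the support of $n(\OO^G,\cdot)$ is found in \cite[Thm.~C]{KN18}. We record the counterpart for the other type. Let $\tau$ be an involution of $G$ commuting with the Cartan involution, and write $\p=\p^\tau+\p^{-\tau}$. We identify $\g^*$ with $\g$, and $\h^*$ with $\h=\g^\tau$, by the Killing form of $\g$.

\begin{thmalph}\label{T:C}
Let $G$ be simple Hermitian, $\OO^G=G\cdot\lambda$ of scalar type, and $H=(G^\tau)_0$ of anti-holomorphic type, that is, $\tau\lambda=-\lambda$. Then $n(\OO^G,\OO^H)=1$ if $\OO^H$ meets $\p^\tau$, and $n(\OO^G,\OO^H)=0$ otherwise.
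\end{thmalph}

\subsection{Actions of arbitrary corank}

The method also gives information when the action is not coisotropic. Put
\begin{equation}\label{E:Z}
Z:=\{(x,y)\in\OO^G\times\OO^G:\PR(x)=\PR(y)\}.
\end{equation}

\begin{thmalph}\label{T:D}
Let $\OO^G$ be a K\"ahler orbit and $H$ any Lie subgroup. Then $Z$ is connected. Moreover, let $f$ be a real-analytic function on $\OO^G$ whose Hamiltonian vector field is tangent to the $H$-orbits in $\Oreg$. Then $f(x)=f(y)$ for all $(x,y)\in Z$.
\end{thmalph}

\section{Proof of the main theorems}

We write $\OO=\OO^G$ and $\mu=\PR|_\OO$. We give $\OO$ its topology as a homogeneous space and regard $T_x\OO$ as a subspace of $\g^*$. ``Analytic'' means real-analytic.

For $Y\in\g$, let $Y^\#$ be the vector field generated by $Y$, and put $f_Y(x)=\langle x,Y\rangle$. We normalize $\omega$ by $df_Y=\omega(Y^\#,\cdot)$. The metric $(u,v)=\omega(u,Jv)$ is invariant, hence complete and analytic, and $\nabla f_Y=JY^\#$.

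\subsection{Regular points}

\begin{lem}\label{L:reg}
\begin{enumerate}
\item[\rm(1)] The set $\Oreg$ is $H$-invariant, open and dense. It equals $\{x\in\OO:P(x)\neq0\}$ for some polynomial $P$.
\item[\rm(2)] For $\eta\in\mu(\Oreg)$, the set $M_\eta=\mu^{-1}(\eta)\cap\Oreg$ is a submanifold. Every orbit of the stabilizer $H_\eta$ in $M_\eta$ has codimension $\cork$.
\item[\rm(3)] Every point of $\Oreg$ has a neighbourhood in $\Oreg$ on which $\mu$ has connected fibres.
\item[\rm(4)] For $x\in\Oreg$, the subspace $\h\cdot x$ is coisotropic if and only if $\cork=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take bases $(Y_i)$ of $\h$ and $(X_j)$ of $\g$. The dimensions of $H\cdot x$ and $H\cdot\mu(x)$ are the ranks of the matrices
\begin{equation}\label{E:mat}
\bigl(\langle x,[Y_i,X_j]\rangle\bigr)\quad\text{and}\quad\bigl(\langle x,[Y_i,Y_j]\rangle\bigr).
\end{equation}
Form the sum of the squares of the minors of size $d_1$ of the first matrix, and likewise with $d_2$ for the second. Their product is a polynomial $P$ as in (1).

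We have $\ker d\mu_x=(\h\cdot x)^\omega$, so $\mu$ has constant rank $d_1$ on $\Oreg$. This gives (3), and shows that $M_\eta$ is a submanifold of dimension $\dim\OO-d_1$. For $x\in M_\eta$, the space $\h_\eta\cdot x=\h\cdot x\cap(\h\cdot x)^\omega$ has dimension $d_1-d_2$. Now (2) and (4) follow from \eqref{E:cork}.
\end{proof}

\begin{lem}\label{L:normal}
Among all vectors in $T\OO$ that are orthogonal to the $H$-orbit through their base point, those based in $\Oreg$ are dense.
\end{lem}

\begin{proof}
Fix $m\in\OO$ and put $V=(\h\cdot m)^\perp$. The map $H\times V\to\OO$, $(h,w)\mapsto h\exp_m w$, is a submersion at $(e,0)$, so its image meets $\Oreg$. Since $\Oreg$ is $H$-invariant, the analytic function $P\circ\exp_m$ is not identically zero on $V$. It is therefore nonzero on a dense subset of $V$.

Let $w$ lie in this subset, and put $c(s)=\exp_m(sw)$. By analyticity, $c(s)\in\Oreg$ for all small $s>0$. The inner product of a Killing field with the velocity of a geodesic is constant, so $\dot c(s)\perp\h\cdot c(s)$. Finally, $\dot c(s)\to w$ as $s\to0$.
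\end{proof}

\subsection{An invariant potential on $\OO\times\overline{\OO}$}

We use two known results.

\begin{fact}[Dorfmeister--Nakajima \cite{DN}]\label{F:DN}
A homogeneous K\"ahler manifold is a holomorphic fibre bundle over a homogeneous bounded domain $D$. With the induced metric, the fibre is the product of a flat manifold $\C^k/\Gamma$, where $\Gamma$ is a discrete group of translations, and a flag manifold $F$. The total space is biholomorphic to $D\times\C^k/\Gamma\times F$.
\end{fact}

\begin{fact}[H\"ormander's estimate; see {\cite[Thm.~6.1.1]{MM}}]\label{F:Ho}
Consider a complete K\"ahler manifold with Ricci curvature bounded below. If a Hermitian holomorphic line bundle has the K\"ahler form as its curvature form, then all its high powers have nonzero square-integrable holomorphic sections.
\end{fact}

\begin{lem}\label{L:int}
The orbit $\OO$ is simply connected. Moreover $\omega=\sum_jc_j\omega_j$, a finite sum with $c_j>0$, where each $\omega_j$ is a $G$-invariant K\"ahler form with $[\omega_j]\in2\pi H^2(\OO,\mathbb Z)$.
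\end{lem}

\begin{proof}
Apply Fact~\ref{F:DN}. Bounded holomorphic functions are constant on the fibres and separate the points of $D$, so $G$ permutes the fibres. The stabilizer $G_1$ of a fibre acts transitively on it.

Suppose that $0\ne\gamma\in\Gamma$, and let $c(t)=(t\gamma,z)$, $z\in F$, be a closed geodesic of that fibre. For $Y\in\g_1$, the field $Y^\#$ is a periodic Jacobi field along $c$. It is parallel, because $\dot c$ is tangent to the flat factor. Thus $\frac{d}{dt}f_Y(c(t))=\omega(Y^\#,\dot c)$ is constant, and it vanishes by periodicity. This contradicts the nondegeneracy of $\omega$ on the fibre. Hence $\OO\simeq B\times F$, where $B=D\times\C^k$ is contractible. In particular $\OO$ is simply connected.

Let $\mathcal V$ be the finite-dimensional space of $G$-invariant closed real $(1,1)$-forms. We claim that $\mathcal V$ maps onto $H^2(\OO,\R)=H^2(F,\R)$. Write $F=S/R$, where $S=\operatorname{Aut}(F)_0$ and $R$ is parabolic. Holomorphic functions separate the points of $B$. So each $g\in G$ acts by $(b,z)\mapsto(g\cdot b,g_b(z))$, and $g_b\in S$ since $G\times B$ is connected.

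For each maximal parabolic subgroup $R_i\supset R$, let $E_i\subset E$ be the holomorphic tangent bundles along the fibres of $\OO\to B\times S/R_i$ and of $\OO\to B$. They are $G$-invariant. The Chern form of $\det(E/E_i)$, for the induced Hermitian metric, therefore lies in $\mathcal V$. It represents the pull-back of $c_1(S/R_i)$. These pull-backs form a basis of $H^2(F,\R)$, which proves the claim.

It follows that forms with class in $2\pi H^2(\OO,\mathbb Q)$ are dense in $\mathcal V$. K\"ahler forms are open in $\mathcal V$. Hence $\omega$ is a convex combination of K\"ahler forms with such classes, and we clear denominators.
\end{proof}

Let $\XX=\OO\times\overline{\OO}$ be the product with complex structure $(J,-J)$, again written $J$, and K\"ahler form $\Omega=(\omega,-\omega)$. The group $G$ acts diagonally on $\XX$. Let $\Delta$ be the diagonal, and set
\[
\delta\colon\XX\to\g^*,\quad\delta(x,y)=x-y,\qquad\delta_Y=\langle\delta,Y\rangle .
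\]
Then $d\delta_Y=\Omega(Y^\#,\cdot)$ and $\nabla\delta_Y=JY^\#$. The set \eqref{E:Z} is $Z=\delta^{-1}(\h^\perp)$.

\begin{prop}\label{P:rho}
There is a $G$-invariant continuous function $\rho\colon\XX\to[0,\infty]$, vanishing on $\Delta$, with the following properties.
\begin{enumerate}
\item[\rm(1)] The set $U=\{\rho<\infty\}$ is open and dense, and $\rho$ is analytic on $U$.
\item[\rm(2)] For $c<\infty$, the set $\{\rho\le c\}$ is the $G$-saturation of a compact set.
\item[\rm(3)] $d\rho(JY^\#)=\delta_Y$ on $U$ for all $Y\in\g$. Equivalently, $d\delta(\nabla\rho)=\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\omega_j$ and $c_j$ as in Lemma~\ref{L:int}. Let $L_j$ be a Hermitian holomorphic line bundle with curvature form $\omega_j$. Thus $\omega_j=-\sqrt{-1}\,\partial\bar\partial\log|s|^2$ for local nonvanishing holomorphic sections $s$. Replacing $\omega_j$ by a multiple, we may assume by Fact~\ref{F:Ho} that $L_j$ has a nonzero square-integrable holomorphic section. The Bergman kernel $B_j$ of $L_j$ is a holomorphic section of $L_j\boxtimes\overline{L_j}$ over $\XX$.

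Since $\OO$ is simply connected, every $g\in G$ lifts to a unitary holomorphic automorphism of $L_j$. So $|B_j|$ is $G$-invariant. It equals a constant $\kappa_j>0$ on $\Delta$, and $|B_j|\le\kappa_j$ by the Cauchy--Schwarz inequality. Define
\[
\rho:=-\sum_jc_j\log\bigl(|B_j|/\kappa_j\bigr).
\]
The complement of $U$ is a proper complex-analytic subset, so $U$ is open, dense and connected. On $U$ we have $2\sqrt{-1}\,\partial\bar\partial\rho=\Omega$. As $\Omega$ is analytic, so is $\rho$. This proves (1).

A holomorphic section $s$ of $L_j$ satisfies $|s(x)|^2\le C\int_{\operatorname{dist}(x,\cdot)<1}|s|^2$. By homogeneity, $C$ does not depend on $x$. Hence square-integrable holomorphic sections tend to zero at infinity. This applies to $B_j(\cdot,o)$ for fixed $o\in\OO$. So $\{x:\rho(x,o)\le c\}$ is compact, which proves (2).

The one-form $\beta=d\rho\circ J$ is $G$-invariant, and $d\beta=-\Omega$. Cartan's formula gives $d(\beta(Y^\#))=\Omega(Y^\#,\cdot)=d\delta_Y$. So $\beta(Y^\#)-\delta_Y$ is constant on $U$. It vanishes on $\Delta$, where $\rho$ attains its minimum. This proves (3).
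\end{proof}

For a holomorphic orbit, the Bergman spaces used here are holomorphic discrete series, and $|B_j|/\kappa_j$ is the modulus of a matrix coefficient.

\subsection{Shrinking the chords}

\begin{fact}[\cite{BLM}, {\cite[Thm.~3.2]{Me}}]\label{F:Euler}
Let a vector field $\xi$ vanish along a closed submanifold $N$, and suppose that its linearization induces the identity on the normal bundle. Then there is a tubular neighbourhood embedding, defined on a fibrewise star-shaped open neighbourhood of the zero section, which carries the Euler field to $\xi$. Its image is the set of all points whose trajectory under $-\xi$ converges to a point of $N$.
\end{fact}

\begin{prop}\label{P:chord}
There are a fibrewise star-shaped open neighbourhood $\mathcal T$ of the zero section in $T\OO$ and a diffeomorphism $\varphi\colon\mathcal T\to U$ such that
\[
\varphi(m,0)=(m,m),\qquad\delta(\varphi(m,v))=v .
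\]
Each curve $s\mapsto\varphi(m,sv)$, $s>0$, is analytic where it is defined.
\end{prop}

\begin{proof}
The field $\nabla\rho$ vanishes on $\Delta$. Let $\Lambda$ be its linearization at $(m,m)$. Differentiating $d\delta(\nabla\rho)=\delta$ gives $d\delta\circ\Lambda=d\delta$. At $(m,m)$, the map $d\delta$ has kernel $T\Delta$ and image $T_m\OO$. Thus $d\delta$ identifies the normal bundle of $\Delta$ with $T\OO$, and $\Lambda$ induces the identity on it.

Let $\varphi\colon\mathcal T\to U$ be the embedding given by Fact~\ref{F:Euler}. The curves $t\mapsto\varphi(m,e^tv)$ are trajectories of the analytic field $\nabla\rho$, so they are analytic. Proposition~\ref{P:rho}(3) gives $\delta(\varphi(m,sv))=s\,\delta(\varphi(m,v))$ for $0<s\le1$. Dividing by $s$ and letting $s\to0$, we get $\delta(\varphi(m,v))=v$.

It remains to show that $\varphi$ is onto. By Fact~\ref{F:Euler}, its image is a $G$-invariant open neighbourhood of $\Delta$, and it is a union of trajectories. Let $p_t$ be the trajectory of $-\nabla\rho$ starting at $p\in U$. It stays in $\{\rho\le\rho(p)\}$. By Proposition~\ref{P:rho}(2) and the invariance of $\nabla\rho$, it exists for all $t\ge0$.

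Since $\int_0^\infty|\nabla\rho(p_t)|^2dt\le\rho(p)$, there are $t_n\to\infty$ and $g_n\in G$ such that $g_np_{t_n}$ converges to a point $q\in U$ with $\nabla\rho(q)=0$. Then $\delta(q)=d\delta(\nabla\rho(q))=0$, so $q\in\Delta$. Hence $p_{t_n}$ lies in the image of $\varphi$ for large $n$, and so does $p$.
\end{proof}

The next step shows that $Z$ has no part hidden in the divisor $\XX\setminus U$. We use the following consequence of \L ojasiewicz's inequality; see \cite{Le} for its use with momentum maps.

\begin{fact}\label{F:Loj}
Let $\psi\ge0$ be an analytic function on a Riemannian manifold, let $\psi(p)=0$, and let $W$ be a neighbourhood of $p$. Every trajectory of $-\nabla\psi$ that starts close enough to $p$ converges to a zero of $\psi$ in $W$.
\end{fact}

\begin{prop}\label{P:dense}
The set
\[
Z':=\{\varphi(m,v):(m,v)\in\mathcal T,\ m\in\Oreg,\ v\in\h^\perp\}
\]
is open and dense in $Z$.
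\end{prop}

\begin{proof}
We first show that $Z\cap U$ is dense in $Z$. Put $\psi=\frac12\sum_i\delta_{Y_i}^2$ for a basis $(Y_i)$ of $\h$. Then $Z=\psi^{-1}(0)$ and $\nabla\psi=\sum_i\delta_{Y_i}JY_i^\#$. Proposition~\ref{P:rho}(3) gives
\[
d\rho(-\nabla\psi)=-\sum_i\delta_{Y_i}^2\le0\quad\text{on }U .
\]
Let $p\in Z$, and let $W$ be a neighbourhood of $p$. Choose $q\in U$ close to $p$. The trajectory of $-\nabla\psi$ from $q$ stays in the closed set $\{\rho\le\rho(q)\}\subset U$. By Fact~\ref{F:Loj}, it converges to a point of $Z\cap U\cap W$.

By Proposition~\ref{P:chord}, $\varphi$ identifies $Z\cap U$ with $\{(m,v)\in\mathcal T:v\in\h^\perp\}$. In particular $Z'$ is open in $Z$. For $v\in T_m\OO$ and $Y\in\h$, we have $\langle v,Y\rangle=df_Y(v)=-(Y^\#,Jv)$. So $v$ annihilates $\h$ if and only if $Jv$ is orthogonal to $\h\cdot m$. Lemma~\ref{L:normal} now shows that $Z'$ is dense in $Z\cap U$.
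\end{proof}

\subsection{A continuation principle}

We call a subset $\cS\subset\XX$ \emph{arc-symmetric} if it has the following property: an analytic map from an open interval to $\XX$ that sends a nonempty open subinterval into $\cS$ sends the whole interval into $\cS$. We do not require $\cS$ to be closed.

\begin{fact}[Uniformization, {\cite[Thm.~0.1]{BM}}]\label{F:unif}
A closed analytic subset of an analytic manifold is the image of an analytic manifold under a proper analytic map.
\end{fact}

\begin{prop}\label{P:cont}
Let $\cS\subset\XX$ be arc-symmetric. Suppose that each point $(m,m)$ with $m\in\Oreg$ has a neighbourhood $W$ such that $Z\cap W\subset\cS$. Then $Z\subset\cS$.
\end{prop}

\begin{proof}
Let $\varphi(m,v)\in Z'$. The analytic curve $s\mapsto\varphi(m,sv)$ lies in $Z$ and tends to $(m,m)$ as $s\to0$. So it lies in $\cS$ for small $s>0$, and hence for $s=1$. Thus $Z'\subset\cS$.

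Let $\pi\colon\widetilde Z\to\XX$ be a proper analytic map from a manifold, with image $Z$. Let $\widetilde Z_1$ be the union of the components of $\widetilde Z$ that meet the open set $\pi^{-1}(Z')$.

If a coordinate ball in $\widetilde Z$ meets the interior of $\pi^{-1}(\cS)$, then it is contained in $\pi^{-1}(\cS)$. This follows by applying arc-symmetry to line segments in the ball. The interior of $\pi^{-1}(\cS)$ is therefore closed, and so it contains $\widetilde Z_1$.

Since $\pi$ is proper, $\pi(\widetilde Z_1)$ is closed. It contains $Z'$, so it equals $Z$ by Proposition~\ref{P:dense}. Hence $Z\subset\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Every point of $Z'$ is joined to $\Delta$ by a path in $Z$, and $Z'$ is dense. So $Z$ is connected.

For $x\in\Oreg$, the hypothesis on $f$ says that $df_x$ vanishes on $(\h\cdot x)^\omega=\ker d\mu_x$. By Lemma~\ref{L:reg}(3), Proposition~\ref{P:cont} applies to the arc-symmetric set $\{(x,y):f(x)=f(y)\}$.
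\end{proof}

\subsection{Orbit equivalence along analytic arcs}

We now show that lying in the same orbit is an arc-symmetric relation, even when the orbits are not closed.

\begin{lem}\label{L:arc}
Let a Lie group $A$ act properly, analytically and isometrically on an analytic Riemannian manifold. Let $N$ be a normal Lie subgroup of $A$. Let $x(t)$ and $y(t)$ be analytic arcs defined near $t=0$. If $y(t)\in N\cdot x(t)$ for all small $t>0$, then $y(t)\in N\cdot x(t)$ for all $t$ near $0$.
\end{lem}

\begin{proof}
Let $C$ be the stabilizer of $x(0)$ in $A$, a compact group. We use induction on the pair $(\dim C,\sharp\pi_0(C))$, ordered lexicographically.

\emph{Reduction to a linear action.} Let $V$ be the normal space to $A\cdot x(0)$ at $x(0)$, and let $V_\varepsilon$ be a small ball in it. The exponential map identifies $A\times_CV_\varepsilon$ analytically with a neighbourhood of the orbit. In particular, an element of $A$ that takes one point of $V_\varepsilon$ to another lies in $C$.

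By properness, $y(0)\in A\cdot x(0)$. So near $t=0$ we can write
\[
x=a\cdot u,\qquad y=b\cdot v,
\]
with analytic arcs $a,b$ in $A$ and $u,v$ in $V_\varepsilon$. For small $t>0$, the hypothesis and the normality of $N$ show that $a^{-1}b$ lies in the Lie subgroup $NC$.

The logarithmic derivative of $a^{-1}b$ then lies in the Lie algebra of $NC$ for $t>0$, and hence for all $t$ by analyticity. So $a^{-1}b$ is an analytic arc in $NC$. Since $N\times C\to NC$ is a submersion, we have $a^{-1}b=hc$ near $t=0$, with analytic arcs $h$ in $N$ and $c$ in $C$. Put $w=c\cdot v$. Then $y=ah\cdot w$, and for each $t$
\[
y\in N\cdot x\iff w\in N\cdot u\iff w\in(N\cap C)\cdot u .
\]

\emph{The linear action.} Write $V=V^C\oplus V'$ orthogonally. The $V^C$-components of $u$ and $w$ agree for $t>0$, hence for all $t$. Likewise their $V'$-components satisfy $|u'|=|w'|$ for all $t$. If $u'$ vanishes identically, we are done. This covers the case where $C$ is trivial.

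Otherwise $u'=t^ku_1$ and $w'=t^kw_1$, with the same $k\ge0$ and with $u_1(0)\ne0$. We have $w_1\in(N\cap C)\cdot u_1$ for small $t>0$. The stabilizer of $u_1(0)$ is a proper closed subgroup of $C$. So the induction hypothesis applies to $C$ acting on $V'$, with the normal Lie subgroup $N\cap C$. It gives $w_1\in(N\cap C)\cdot u_1$ for all $t$ near $0$. The same then holds for $w$ and $u$.
\end{proof}

\begin{prop}\label{P:orbit}
The set $\cS_H=\{(x,y)\in\XX:y\in H_0\cdot x\}$ is arc-symmetric.
\end{prop}

\begin{proof}
Let $N$ be the image of $H_0$ in the isometry group of $\OO$, and let $A$ be its closure. Then $A$ acts properly and analytically. It normalizes the Lie algebra of the connected group $N$, so $N$ is normal in $A$.

Given an analytic arc in $\XX$, take a maximal open subinterval that is mapped into $\cS_H$. By Lemma~\ref{L:arc}, it has no endpoint inside the domain of the arc.
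\end{proof}

\subsection{Proof of Theorem \ref{T:A}}

The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Let $x\in\Oreg$ and $\eta=\mu(x)$. The number $n(\OO,H\cdot\eta)$ equals the number of $H_\eta$-orbits in $\mu^{-1}(\eta)$. If $\cork>0$, then by Lemma~\ref{L:reg}(2) each $H_\eta$-orbit in the nonempty manifold $M_\eta$ has measure zero. So there are uncountably many of them.

(iii) $\Rightarrow$ (i). Assume $\cork=0$. By Lemma~\ref{L:reg}(2), the orbits of $(H_\eta)_0$ in $M_\eta$ are open. So every connected subset of $M_\eta$ lies in one $H_0$-orbit. Given $m\in\Oreg$, take a neighbourhood $W_1$ as in Lemma~\ref{L:reg}(3). Then $Z\cap(W_1\times W_1)\subset\cS_H$.

Propositions~\ref{P:cont} and \ref{P:orbit} now give $Z\subset\cS_H$. That is, for all $x,y\in\OO$,
\[
\PR(x)=\PR(y)\ \Longrightarrow\ y\in H_0\cdot x .
\]
If $x$ and $y$ lie in $\OO\cap\PR^{-1}(\OO^H)$, then $\PR(h\cdot x)=\PR(y)$ for some $h\in H$. Hence $y\in H\cdot x$. \qed

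\subsection{Proof of Corollary \ref{C:B} and Theorem \ref{T:C}}

\begin{fact}[\cite{Br,HW}]\label{F:sph}
A Hamiltonian action of a compact connected group by holomorphic isometries of a connected compact K\"ahler manifold is coisotropic if and only if the manifold is spherical for the complexified group.
\end{fact}

\begin{proof}[Proof of Corollary \ref{C:B}]
(1) The orbit $G\cdot\lambda$ is Zariski dense in $G_\C\cdot\lambda$. So $d_1$ and $d_2$ are the generic ranks of the matrices \eqref{E:mat} on $G_\C\cdot\lambda$. They depend only on the $G_\C$-conjugacy class of $H_\C$.

Conjugate $H_\C$ so that $H_u=H_\C\cap G_u$ is a compact real form of it. The orbit $G_u\cdot\lambda$ is also Zariski dense in $G_\C\cdot\lambda$, and has the same dimension as $G\cdot\lambda$. Hence the corank of $H$ on $G\cdot\lambda$ equals that of $H_u$ on $G_u\cdot\lambda$. Apply Theorem~\ref{T:A} and Fact~\ref{F:sph}.

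(2) In both cases, for a suitable choice of $K$, there is an abelian subspace $\fa\subset\p$ that is orthogonal to $\h$ for the Killing form and satisfies $G=H\exp(\fa)K$. For unipotent $H$, this is the Iwasawa decomposition. For a symmetric pair, take $\fa$ maximal abelian in $\p^{-\tau}$ and use \cite[Thm.~4.1]{FJ}.

Let $\lambda\in\OO$ be the point fixed by $K$. By Sard's theorem, there is a point $x=a\cdot\lambda\in\Oreg$, with $a\in\exp\fa$, such that $T_x\OO=\h\cdot x+\fa\cdot x$. The metric on $\OO\simeq G/K$ comes from a multiple of the Killing form, and $\Ad(a^{-1})\h\perp\fa$. So this sum is orthogonal. Also $\fa\cdot x$ is isotropic, since $\fa$ is abelian. Therefore
\[
(\h\cdot x)^\omega=J(\fa\cdot x)\subset(\fa\cdot x)^\perp=\h\cdot x .
\]
Lemma~\ref{L:reg}(4) and Theorem~\ref{T:A} give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
By Corollary~\ref{C:B}(2), it suffices to show that $\PR(\OO)=\Ad(H)\p^\tau$. We have $G=H\exp(\p^{-\tau})K$ and $\PR=\frac12(1+\tau)$. For $X\in\p^{-\tau}$, the relation $\tau\lambda=-\lambda$ gives
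\[
\PR(e^{\ad X}\lambda)=\sinh(\ad X)\lambda=\frac{\sinh(\ad X)}{\ad X}\,[X,\lambda]\in\p^\tau .
\]
The map $X\mapsto v=[X,\lambda]$ is a linear bijection from $\p^{-\tau}$ to $\p^\tau$. So the expression above defines a continuous map $v\mapsto\Theta(v)$ of $\p^\tau$ to itself.

The operator $\sinh(\ad X)/\ad X$ is symmetric on $\p$ with eigenvalues at least $1$. Thus $(\Theta(v),v)\ge|v|^2$ for the Killing form. By Brouwer's theorem, $\Theta$ is onto.
\end{proof}

\section{Non-K\"ahler orbits and positive corank}

We close with two examples showing that the K\"ahler condition in Theorem~\ref{T:A} cannot be dropped, and with a question that remains open.

\begin{exm}[A limit of K\"ahler orbits]
Let $G=SL(2,\R)$, and let $\OO^G$ be the nilpotent cone $\{x^2+y^2=z^2,\ z>0\}$. Let $H\simeq\R$ be the split subgroup with momentum map $x$. The action is coisotropic, since its orbits are curves in a surface. The fibre over $0$ consists of two rays, so $n(\OO^G,\{0\})=2$.
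\end{exm}

\begin{exm}[An elliptic orbit]
Realize $G=SU(2,1)$ by the Hermitian form $q(z)=2\operatorname{Re}(z_1\bar z_3)+|z_2|^2$. The spaces $\OO_\pm=\{q=\pm1\}/U(1)$ are elliptic coadjoint orbits of dimension $4$. The orbit $\OO_-$ is the unit ball, while $\OO_+$ is not a K\"ahler orbit. Consider the Cartan subgroup
\[
H=\{\operatorname{diag}(w,\bar w/w,1/\bar w):w\in\C^\times\}.
\]
On both orbits $d_1=2$ and $d_2=0$, so both actions are coisotropic. Up to an affine change of coordinates, the momentum map is $z\mapsto z_1\bar z_3\in\C$.

On $\OO_-$ we have $n\le1$ by Theorem~\ref{T:A}. On $\OO_+$, the fibre $z_1\bar z_3=0$ consists of three $H$-orbits. They are given by $z_1=z_3=0$, by $z_1\ne0=z_3$, and by $z_1=0\ne z_3$. So $n=3$ there.
\end{exm}

For a K\"ahler orbit of positive corank, Theorem~\ref{T:A} shows that $n=\infty$ on the image of $\Oreg$. Finite values can still occur at other orbits $\OO^H$. It is natural to ask whether the reduced space $(\OO^G\cap\PR^{-1}(\OO^H))/H$ is always connected, which would force $n\in\{0,1,\infty\}$. This holds for reductive $H$ acting properly with a proper momentum map \cite{We,Pa}, and in corank zero by Theorem~\ref{T:A}. We have not proved it in general. Theorem~\ref{T:D} gives a weaker statement: an analytic function on $\OO^G$ that is locally constant on the fibres of $\PR|_{\Oreg}$ cannot distinguish two components of any fibre.

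\end{document}
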